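\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbb E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Regular Dirichlet subspaces of Brownian motion]
{On scale maps and traces of regular Dirichlet subspaces for
multi-dimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the regular Dirichlet subspaces of Brownian motion in every
dimension. They are exactly the closures in $H^1(\R^d)$ of the algebras
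$C_c^\infty(\R^N)\circ s$, where $s:\R^d\to\R^N$ is a proper topological
embedding of class $H^1_{\loc}$. The least $N$ that serves for all subspaces is
$d$ if $d\le2$, is $d+1$ if $d\ge4$, and is $4$ or $5$ if $d=3$. We deduce a
description of all regular Dirichlet subspaces of Brownian traces, which
extends a theorem of Li and Ying on the line.
\end{abstract}
\maketitle

\section{Introduction}

A regular Dirichlet subspace of a Dirichlet form is a regular Dirichlet form on
the same $L^2$-space obtained by shrinking the domain. For one-dimensional
Brownian motion these subspaces were found by Fang, Fukushima and Ying
\cite{FFY}; see also \cite{FHY}. They correspond to strictly increasing scale
functions $s$ with $ds=1_G\,dx$. Li and Ying \cite{LY} studied their structure
when $G$ is open and $F=G^c$ has positive measure. Their main theorem says that
the trace of the subspace on $F$ is a proper regular Dirichlet subspace of the
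Brownian trace, and that it keeps all the jumps but loses the local part. They
also pointed out that no characterization was available in higher dimensions,
because there was no substitute for the scale function.

The one-dimensional theory has since been extended to general linear diffusions
\cite{LSY}, to quasidiffusions \cite{LY3}, and to $\alpha$-stable processes
\cite{QYZ}. For $1<\alpha<2$, Qian, Ying and Zheng \cite{QYZ} show that each
subspace is generated by the Lipschitz functions of one scale function. Their
characterization leaves out $\alpha=1$, and they record the problem for Brownian
motion in dimension $d\ge2$ as open. In those dimensions proper subspaces are
known to exist \cite{LY1}. Like any regular local form, each has a countable
system of finite energy coordinates in the sense of \cite{HT}. Our aim is to
show that finitely many coordinates suffice, and to find how many are needed.

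We use the terminology of \cite{CF,FOT}. Put $\D(u,v)=\int\nabla u\cdot\nabla
v\,dx$. A \emph{regular Dirichlet subspace} of Brownian motion is a space
$\F\subset H^1(\R^d)$ such that $(\frac12\D,\F)$ is a regular Dirichlet form on
$L^2(\R^d)$. A \emph{scale map} is a proper continuous injection
$s:\R^d\to\R^N$ with components in $H^1_{\loc}$. Set
\[
 \F^{(s)}:=\text{the closure of }\{\varphi\circ s:\varphi\in C_c^\infty(\R^N)\}
 \text{ in }H^1(\R^d).
\]
The algebra in braces is uniformly dense in $C_c(\R^d)$, contains cutoff
functions and is stable under smooth contractions. Hence $\F^{(s)}$ is a regular
Dirichlet subspace. Our main result is the converse.

\begin{theorem}\label{main}
Every regular Dirichlet subspace of $d$-dimensional Brownian motion equals
$\F^{(s)}$ for some scale map $s$. Let $N(d)$ be the least $N$ such that $s$ can
always be chosen with values in $\R^N$. Then
\[
 N(1)=1,\qquad N(2)=2,\qquad 4\le N(3)\le5,\qquad N(d)=d+1\quad(d\ge4).
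\]
In particular, homeomorphisms of $\R^d$ describe all subspaces if and only if
$d\le2$.
\end{theorem}

The case $d=1$ is that of \cite{FFY,FHY}, after composing the scale function
with a diffeomorphism of its range onto $\R$. We have not been able to decide
between the two values for $N(3)$.

The paper is arranged as follows. The lower bound for $d\ge3$ is proved in
\S\ref{S2} by means of a wild Cantor set. In \S\ref{S3} we treat the plane by
harmonic coordinates. The model is the Rad\'o--Kneser--Choquet theorem \cite{Du}
and its versions for graphs \cite{Tu} and uniformly elliptic equations
\cite{AN}, but here no elliptic regularity theory is available. In \S\ref{S4} we
prove $N(d)\le\max(d+1,5)$ by a category argument of Menger--N\"obeling type
\cite{HW}. It uses the averaged projections of Federer--Fleming \cite{FF} and
Hardt--Lin \cite{HL}, and \v Stan'ko's general position theorem. In \S\ref{S5}
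we extend the trace theorem of \cite{LY} to all dimensions, add a converse, and
settle the case $\alpha=1$ of the characterization in \cite{QYZ}.

\section{The local algebra and a wild subspace}\label{S2}

Fix a regular Dirichlet subspace $\F$. For open $U\subset\R^d$, let $A(U)$
consist of the functions on $U$ that agree locally with members of $\F\cap C_c$.
Write $A=A(\R^d)$ and $A_c(U)=\F\cap C_c(U)$, and let $\F_U$ be the closure of
$A_c(U)$ in $H^1$. By regularity and the Markov property, $A(U)$ contains
constants, cutoff functions and partitions of unity, and it is stable under
locally Lipschitz functions of finitely many variables. Since $\F$ is weakly
closed, $A(U)$ is stable under locally uniform limits with locally bounded
energy. For the same reason $\F^{(s)}$ contains $\varphi(s)$ for each compactly
supported Lipschitz $\varphi$. We write $[t]_\kappa=(-\kappa)\vee t\wedge\kappa$.
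Two more facts will be used.

\begin{itemize}
\item[(A1)] If $w\in A(U)$ and $Y$ is a union of components of $\{w>0\}$, then
$w1_Y\in A(U)$. Indeed, $(w-\kappa)^+1_Y$ is locally either $(w-\kappa)^+$ or
$0$, and we let $\kappa\downarrow0$.
\item[(A2)] If $u\in A_c(\R^d)$, $E$ is closed and $u(E)$ is countable, then $u$
is a uniform and $H^1$ limit of functions $q(u)$, $q(0)=0$, that are locally
constant near $E$. Take for $q'$ the indicator of
$\{\dist(\cdot,u(E))>\kappa\}$.
\end{itemize}

\begin{theorem}\label{lower}
If $d\ge3$, some regular Dirichlet subspace has no scale map into $\R^d$. Thus
$N(d)\ge d+1$.
\end{theorem}

\begin{proof}
There is a Cantor set $K\subset\R^d$ whose complement is not simply connected
(Antoine for $d=3$, Blankinship \cite{Bl} in general). Since $K$ is totally
disconnected, the topology of $\R^d$ has a countable base of sets $W_j$, each a
finite union of balls, with $\partial W_j\cap K=\emptyset$. Let $G$ be a union
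of open neighbourhoods of the null sets $\partial W_j$, so thin that
\begin{equation}\label{thin}
 \int_G\exp\big(1/\dist(y,K)\big)\,dy<\infty .
\end{equation}
The algebra $\{u\in C_c^\infty:\nabla u=0\text{ off }G\}$ contains
mollifications of each $1_{W_j}$. So it separates points and vanishes nowhere,
and its closure $\F$ in $H^1$ is a regular Dirichlet subspace.

Suppose $\F=\F^{(s)}$ with $s:\R^d\to\R^d$. Then $s$ is a homeomorphism of
$\R^d$, and $\nabla s=0$ a.e.\ off $G$. Let $x,x'\in K$ and $B=B(x,2|x-x'|)$.
The Riesz potential estimate and \eqref{thin} give, for every $p$,
\[
 |s(x)-s(x')|\le C\int_{B\cap G}|\nabla s(y)|\,\dist(y,K)^{1-d}dy
 \le C_{p,s}|x-x'|^p .
\]
Hence $s(K)$ has Hausdorff dimension zero. As $d\ge3$, almost every translate of
a smooth disc misses $s(K)$. So $\R^d\setminus s(K)$ is simply connected, a
contradiction.
\end{proof}

\section{Harmonic coordinates in the plane}\label{S3}

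In this section $d=2$ and $\Omega$ is a bounded Jordan domain. We call $h$
\emph{harmonic} in $U$ if $\D(h,w)=0$ for all $w\in A_c(U)$. If $U$ is bounded
and $h\in A(U)\cap C(\overline U)$ is harmonic, testing with $(h-c)^+$ for
$c>\max_{\partial U}h$ gives the maximum principle.

\subsection{Harmonic measure and dipoles}

We start with a form of Lebesgue's oscillation estimate.

\begin{lemma}\label{cont}
Let $u\in A$, and let $h\in u+\F_\Omega$ be harmonic in $\Omega\cap B(z,R)$.
Then $h$ is continuous in $B(z,R)$, and for $r<R$,
\[
 \osc_{B(z,r)}h\le C\big(\log(R/r)\big)^{-1/2}\|\nabla h\|_{L^2(B(z,R))}
 +\osc_{B(z,R)}u .
\]
\end{lemma}

\begin{proof}
Write $B_t=B(z,t)$. Take $h_n\in u+A_c(\Omega)$ with
$\sum\|h_n-h\|_{H^1}<\infty$. For a.e.\ $t<R$ we have $h_n\to h$ uniformly on
$\partial B_t$, and $(\osc_{\partial B_t}h)^2\le2\pi t\int_{\partial
B_t}|\nabla h|^2$. Let $c$ exceed the supremum of $h$ on $\partial
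B_t\cup(B_t\setminus\Omega)$. For large $n$, the function $(h_n-c)^+1_{B_t}$
lies in $A_c(\Omega\cap B_t)$. Testing with it and letting $n\to\infty$ gives
$h\le c$ a.e.\ in $B_t$. The same applies to $-h$. Since $\Omega^c$ is connected
and unbounded, it meets $\partial B_t$ whenever it meets $B_t$. So the essential
oscillation of $h$ on $B_t$ is at most $\osc_{\partial B_t}h+\osc_{B_R}u$.
Integration against $dt/t$ gives the estimate. Applied to smaller discs, it
gives continuity.
\end{proof}

For $u\in A$, let $H_\Omega u$ minimize the energy on $\Omega$ in $u+\F_\Omega$.
By Lemma~\ref{cont}, $H_\Omega u\in A$. By the maximum principle, $H_\Omega
u(x)=\int u\,d\omega_x$ for a probability measure $\omega_x$ on
$\partial\Omega$. For $f\in C(\partial\Omega)$, the function $x\mapsto\int
f\,d\omega_x$ is a uniform limit of such functions. It is therefore continuous
on $\overline\Omega$, and by Caccioppoli's inequality it is a harmonic member of
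$A(\Omega)$. We call it the harmonic extension of $f$.

\begin{lemma}\label{dipole}
Let $x\ne y$ be points of $\Omega$ and $\mu=\omega_x-\omega_y$. There is a
continuous $v:\R^2\to[-\infty,\infty]$, vanishing off $\Omega$ but not
identically, such that $v\in A(\R^2\setminus\{x,y\})$ and
\begin{equation}\label{flux}
 \D(v,w)=-\int w\,d\mu,\qquad w\in A_c(\R^2\setminus\{x,y\}).
\end{equation}
Moreover $\{v>\varepsilon\}$ and $\{v<-\varepsilon\}$ are connected for every
$\varepsilon>0$.
\end{lemma}

\begin{proof}
For small $r$, let $H_r$ be the projection of the Hilbert space $(\F_\Omega,\D)$
onto the orthogonal complement of $\F_{B(x,r)}$. By Lemma~\ref{cont} the
functional $w\mapsto H_rw(x)$ is bounded, so it equals $\D(g^r,w)$ for some
$g^r\in\F_\Omega$. By approximation from $A_c(\Omega)$, it maps $\{0\le w\le
k\}$ into $[0,k]$. Testing with $(g^r)^-$ and $g^r\wedge k$ gives $g^r\ge0$ and
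$\D(g^r\wedge k,g^r\wedge k)\le k$.

For $r'<r$ we have $H_{r'}H_r=H_r$, whence $g^r=H_rg^{r'}$. So $g^r=g^{r'}$ off
$B(x,r)$, and these functions define a function $G_x$ on $\R^2\setminus\{x\}$.
It is harmonic in $\Omega\setminus\{x\}$, and Lemma~\ref{cont} shows that
$G_x\in A(\R^2\setminus\{x\})$. Testing $g^r$ with $w-H_\Omega w$ gives
\begin{equation}\label{green}
 \D(G_x,w)=w(x)-\int w\,d\omega_x\qquad\text{if $w\in A$ is constant near $x$.}
\end{equation}
Also $G_x\wedge k\in\F_\Omega$ has energy at most $k$, so $\log(1+G_x)\in H^1$.
Thus the oscillation of $\log(1+G_x)$ tends to zero along a sequence of circles
shrinking to $x$. Passing to a subsequence and using the maximum principle
between the circles, we see that $G_x$ has a limit in $[0,\infty]$ at $x$. If
the limit is finite, then $G_x\in\F_\Omega\cap C_c$, and by (A2) formula
\eqref{green} holds for all $w\in A_c(\Omega)$.

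Put $v=G_x-G_y$. Then \eqref{green} gives \eqref{flux} and $v\not\equiv0$.
Suppose that $W$ is a component of $\{v>\varepsilon\}$ not containing $x$. Both
$G_x$ and $G_y$ are finite on $W$. For $\varepsilon'>\varepsilon$, the function
$w=(v-\varepsilon')^+1_W$ therefore lies in $A_c(\Omega\setminus\{x\})$, and it
vanishes near $y$ if $G_y(y)=\infty$. By \eqref{green},
$\D(w,w)=\D(v,w)=-w(y)\le0$. So $w=0$ for every $\varepsilon'>\varepsilon$,
which is absurd. The set $\{v<-\varepsilon\}$ is treated in the same way.
\end{proof}

\subsection{Charts}

\begin{proposition}\label{RKC}
Let $f$ be a homeomorphism of $\partial\Omega$ onto the boundary of a strictly
convex body $K\subset\R^2$. Its harmonic extension $s$ is a homeomorphism of
$\overline\Omega$ onto $K$.
\end{proposition}

\begin{proof}
By the maximum principle $s(\overline\Omega)\subset K$. It suffices to prove
that $s$ is injective in $\Omega$. Indeed, $s(\Omega)$ is then open, by
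invariance of domain, and relatively closed in the interior of $K$.

Suppose $s(x)=s(y)$ with $x\neq y$, and take $\mu,v$ from Lemma~\ref{dipole}.
Then $\int d\mu=0$ and $\int f\,d\mu=0$. We choose a Jordan domain
$J\supset\Omega$ and four disjoint connected open sets $V_1,\dots,V_4$ avoiding
$x$ and $y$. They will meet $\partial J$ within four disjoint arcs, in cyclic
order.

\emph{Case $\mu\ne0$.} Take disjoint sets $S_\pm$ that carry $\mu^\pm$ and lie
in their supports. There are four points of $\partial\Omega$ belonging
alternately to $S_+$ and $S_-$. Otherwise some affine function $l$, vanishing at
no more than two points of $\partial K$, would satisfy $\pm l\circ f\ge0$ on
$S_\pm$. Since $\int l\circ f\,d\mu=0$, the measure $\mu$ would be carried by
two points, and then $\mu=0$. Let $J=\Omega$, and let the $V_i$ be small discs
about the four points, with $V_1,V_3$ centred in $S_+$.

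\emph{Case $\mu=0$.} Let $J$ be a large disc containing $\overline\Omega$. Let
the $V_i$ be thin parallel half-strips that start in a disc on which $v\ne0$.

Let $Y_\varepsilon$ be the union of the components of
$V_1\cap\{v>-\varepsilon\}$ that meet $\partial J$. We claim that
$Y_\varepsilon$ meets $\{v>\varepsilon\}$ for all small $\varepsilon$. If not,
then along a sequence $\varepsilon\downarrow0$ the functions
\[
 \psi_\varepsilon=(1+v/\varepsilon)1_{Y_\varepsilon}\in A(V_1)
\]
take values in $[0,2]$. They equal $1$ on $\partial J\cap V_1$.

In the first case, choose $0\le u\in A_c(V_1)$ with $\int u\,d\mu>0$. Since
$\nabla v\cdot\nabla(\psi_\varepsilon\wedge1)\ge0$, formula \eqref{flux} gives
the contradiction
\[
 \int u\,d\mu=-\D\big(v,u(\psi_\varepsilon\wedge1)\big)
 \le\int_{\{|v|\le\varepsilon\}}|\nabla v||\nabla u|\longrightarrow0 .
\]
In the second case, \eqref{flux} gives
$\D(\psi_\varepsilon,\zeta^2\psi_\varepsilon)=0$ for $\zeta\in A_c(V_1)$. Hence
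$\int\zeta^2|\nabla\psi_\varepsilon|^2\le16\int|\nabla\zeta|^2$. The sets
$Y_\varepsilon$ decrease to a set $Y\subset\{v=0\}$, and
$\psi_\varepsilon\to1_Y$ pointwise. So $1_Y\in H^1_{\loc}(V_1)$, and $1_Y$ is
a.e.\ constant. But it equals $1$ near $\partial J\cap V_1$ and $0$ on the
nonempty open set $V_1\cap\{v\ne0\}$. The claim follows.

The claim holds equally for $V_3$, and for $V_2,V_4$ with $-v$ in place of $v$.
Since $\{v>\varepsilon\}$ is connected, there is a path in $\overline J$ from
$\partial J\cap V_1$ to $\partial J\cap V_3$ inside
\[
 \{v>\varepsilon\}\cup\big((V_1\cup V_3)\cap\{v>-\varepsilon\}\big).
\]
Likewise there is a path from $\partial J\cap V_2$ to $\partial J\cap V_4$
inside $\{v<-\varepsilon\}\cup((V_2\cup V_4)\cap\{v<\varepsilon\})$. The two
paths are disjoint, contrary to the Jordan curve theorem.
\end{proof}

When $K$ is the closed unit disc $\overline{\mathbb D}$, we call $s$ a
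\emph{chart} on $\Omega$.

\begin{proposition}\label{chart}
If $s$ is a chart on $\Omega$, then $C_c^\infty(\mathbb D)\circ s$ is dense in
$\F_\Omega$.
\end{proposition}

\begin{proof}
Let $\F'$ be its closure, and let $T$ be the projection of $(\F_\Omega,\D)$ onto
the orthogonal complement of $\F'$. Take $\varphi\in C_c^\infty(\mathbb D)$ and
a disc $\Delta\Subset\mathbb D$. Put $U=s^{-1}(\Delta)$ and $h=H_U(\varphi(s))$.
There is $c>0$ such that, for all $a\in\R^2$ with $|a|\le c$, the map $y\mapsto
y+\varphi(y)a$ takes $\partial\Delta$ homeomorphically onto a strictly convex
curve. By Proposition~\ref{RKC}, each map $s+ha$ is injective on $\overline U$.
Therefore
\[
 c\,|h(x)-h(x')|\le|s(x)-s(x')|,\qquad x,x'\in\overline U .
\]
So $\varphi(s)-h$, the projection of $\varphi(s)$ onto $\F_U$, is a Lipschitz
function of $s$ supported in $\overline\Delta$. It thus lies in $\F'$. Hence the
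projection onto $\F_U$ preserves $\F'$ and commutes with $T$. By partitions of
unity, $T\F_V\subset\F_V$ for every open $V\subset\Omega$.

If $w\in A_c(\Omega)$ is constant near a point, we can subtract an element of
$\F'$ to make it vanish near that point. So $Tw=0$ a.e.\ near the point. Now
choose $3$-Lipschitz functions $q_n,\tilde q_n$ on $\R$ that vanish at $0$ and
tend uniformly to the identity, such that near each real number one of the two
is constant. For $u\in A_c(\Omega)$ we get $Tq_n(u)\cdot T\tilde q_n(u)=0$ a.e.
Both factors tend to $Tu$ weakly in $H^1_0(\Omega)$, hence strongly in $L^2$.
Thus $Tu=0$.
\end{proof}

\begin{theorem}\label{plane}
If $d=2$, then $\F=\F^{(s)}$ for a homeomorphism $s\in A^2$ of $\R^2$.
\end{theorem}

\begin{proof}
For each edge of the unit square grid, consider the closed square having that
edge as a diagonal, and a chart $t$ on a disc containing this square. Replace
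the edge by an arc with the same ends, running through the interior of the
square, whose image under $t$ is a chain of line segments accumulating only at
the two ends. We call the corresponding subarcs \emph{pieces}. By the
Schoenflies theorem the new graph $\Gamma$ is the image of the grid under a
homeomorphism of the plane. Its faces are therefore Jordan domains.

For a piece $I$ of an edge $e$ of $\Gamma$, let $\lambda_I:e\to[0,1]$ be $0$
before $I$, affine in $t$ on $I$, and $1$ after $I$. Select one piece $I_e$ in
each edge, and map $e$ onto the original edge with parameter $\lambda_{I_e}$. By
a partition of unity this map extends from $\Gamma$ to an element of $A^2$.
Similarly $\lambda_I-\lambda_{I_e}$, set equal to zero on the other edges,
extends to an element of $A_c$ supported in the square. Add these functions in
the direction of the edge, with rapidly decreasing positive coefficients. We
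obtain $f\in A^2$ that maps $\Gamma$ homeomorphically onto the grid and is
affine in $t$ on each piece.

For a face $\Omega$, choose a bi-Lipschitz homeomorphism $b$ of the plane taking
the corresponding grid square onto $\mathbb D$. Put $s=b^{-1}(H_\Omega(b\circ
f))$ on $\overline\Omega$. Then $s\in A^2$, and $s$ is a homeomorphism by
Proposition~\ref{RKC}. In particular $\F^{(s)}\subset\F$. By
Proposition~\ref{chart}, $A_c(\Omega)\subset\F^{(s)}$ for each face. By (A2),
$\F^{(s)}$ contains every $w\in A_c(\R^2)$ that vanishes on $\Gamma$.

Let $O$ be a small disc that meets $\Gamma$ only in the interior of one piece,
with chart $t$. For $\varphi\in C_c^\infty(t(O))$, the function $\varphi(t)$
agrees on $\Gamma$ with a compactly supported Lipschitz function of $s$. So
$\varphi(t)\in\F^{(s)}$. Proposition~\ref{chart} and multiplication by a cutoff
function then give $A_c(O)\subset\F^{(s)}$.

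The vertices and the ends of the pieces form a countable closed set $E$. By a
partition of unity, $\F^{(s)}$ contains every $u\in A_c(\R^2)$ that is locally
constant near $E$. These functions are dense in $\F$ by (A2).
\end{proof}

\section{Scale maps in higher dimensions}\label{S4}

In this section $N\ge\max(d+1,5)$, and $C$ denotes constants depending only on
$N$. We identify $M=\R^d\cup\{\infty\}$ with the unit sphere of
$\R^{d+1}\subset\R^N$. Let $\A=A\cap C(M)$. This algebra is uniformly dense in
$C(M)$, and it is a Fr\'echet space under uniform and $H^1_{\loc}$ convergence.
Let $\B$ consist of the bounded $u\in H^1_{\loc}$ with $\zeta u\in\F$ for all
$\zeta\in A_c(\R^d)$. It is stable under Lipschitz maps, and under a.e.\ limits
of sequences bounded in $L^\infty$ and in $H^1_{\loc}$. We write $|\cdot|_\infty$
for the essential supremum on $\R^d$, and $\|\cdot\|$ for the norm of $H^1(B)$,
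where $B$ is an arbitrary fixed ball.

A \emph{standard embedding} is the restriction to $M$ of a homeomorphism of
$\R^N$. Let $X$ be the set of maps in $\A^N$ that are uniform limits of standard
embeddings. It is closed and contains $0$. We shall show that a generic element
of $X$ yields a scale map for $\F$.

\subsection{Preliminaries}

Call a map \emph{elementary} if on each bounded set it is built by finitely many
compositions from smooth maps and Lipschitz functions of one variable. Maxima
and minima are thus allowed.

\begin{itemize}
\item[(B1)] If $\varphi$ is elementary, the $g_n$ are uniformly bounded and
$\|g_n-g\|\to0$, then $\|\varphi(g_n)-\varphi(g)\|\to0$. This follows from the
chain rule and the continuity on $H^1(B)$ of composition with a Lipschitz
function of one variable \cite{MM}.
\item[(B2)] If $g\in\B^N$, $h\in C(M,\R^N)$ and $|g-h|_\infty\le\eta$, there are
$g_n\in\A^N$ with $|g_n-h|_\infty\le C\eta$ and $\|g_n-g\|\to0$. Indeed, take
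$w\in\A^N$ within $\eta$ of $h$, approximate $g-w$ in $H^1(B)$ from $\A^N$, and
truncate each component at $2\eta$.
\item[(B3)] Let $w\in\B^2$. For a.e.\ $c\in\R^2$ there are smooth
$\chi_n:\R^2\to[0,1]$, equal to $1$ near $c$ and with supports shrinking to $c$,
such that $\|\chi_n(w)\|\to0$. Indeed, take such cutoffs at the origin with
$\sum\|\chi_n\|_{H^1(\R^2)}^2<\infty$, and use
$\int\|\chi_n(w-c)\|^2dc\le\|\chi_n\|^2_{H^1(\R^2)}(|B|+\|w\|^2)$.
\end{itemize}

Consider a cubical grid in $\R^N$. Its \emph{mesh} is the diameter of its cubes.
Fix $k\in\{1,2\}$. On each cube use coordinates in $[-1,1]^N$, and let $\rho(y)$
be the $(k+1)$-st smallest of the numbers $|y_i|$. Then $\Gamma=\{\rho=1\}$ is
the $k$-skeleton, and $D=\{\rho=0\}$ is a polyhedron of codimension $k+1$. The
formula $\pi(y)_i=[y_i/\rho(y)]_1$ defines a retraction of $\R^N\setminus D$
onto $\Gamma$. A point $y$ with $0<\rho(y)<1$ lies on the segment from the point
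$(y-\rho(y)\pi(y))/(1-\rho(y))$ of $D$ to $\pi(y)$. Along this segment $\pi$ is
constant and $\rho$ is the affine parameter.

Let $\sigma$ be a piecewise linear increasing homeomorphism of $[0,1]$. Let
$\kappa_\sigma$ move each point along its segment from parameter $\rho$ to
$\sigma(\rho)$. This is a homeomorphism of $\R^N$ that preserves each cube and
fixes $\Gamma\cup D$. Its inverse is $\kappa_{\sigma^{-1}}$, and
\[
 \kappa_\sigma(y)_i=\operatorname{sgn}(y_i)\Big(\frac{\sigma(\rho)}{\rho}
 (|y_i|\wedge\rho)+\frac{1-\sigma(\rho)}{1-\rho}(|y_i|-\rho)^+\Big).
\]
Both quotients are Lipschitz functions of $\rho$, and the $i$-th displacement
vanishes for $y_i=0,\pm1$. It follows that $\kappa_\sigma$ is elementary.

\begin{itemize}
\item[(B4)] Let $k=2$ and $g\in\B^N$, and translate the grid uniformly at
random. Almost surely $\rho(g)>0$ a.e.\ and $\pi(g)\in\B^N$. Moreover
$\E|\nabla\pi(g)|^2\le C|\nabla g|^2$ a.e. Indeed, replacing $\rho$ by
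$\rho\vee t$ gives Lipschitz approximations of $\pi$ with gradient at most
$C/\rho$, and $\E\rho(y)^{-2}\le C$ because $D$ has codimension three.
\end{itemize}

\subsection{Generating one function}

\begin{lemma}\label{gen}
Let $f\in\B^N$, $u\in\B$ and $\varepsilon>0$. There are $g\in\B^N$ and
$\varphi\in C^\infty(\R^N)$ such that both $g-f$ and $\varphi(g)-u$ are smaller
than $\varepsilon$ in $\|\cdot\|$ and in $|\cdot|_\infty$.
\end{lemma}

\begin{proof}
It is enough to find a Lipschitz $\varphi$. Its mollifications $\varphi_n$
satisfy $\varphi_n(g)\to\varphi(g)$ uniformly and weakly in $H^1(B)$, and
suitable convex combinations converge strongly.

\emph{Step 1.} We show that, after an arbitrarily small change of $f$ in both
norms, $u=a(f)$ on a set $E\subset B$, where $a$ is Lipschitz and
$\int_{B\setminus E}|\nabla f|^2$ is arbitrarily small.

Fix $\tau\in(0,1)$. Since $d<N$, there are finitely many unit vectors $n_j$ and
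disjoint compact sets $E_j\subset B$ such that
\[
 |\nabla(n_j\cdot f)|\le\tau|\nabla f|\ \text{ a.e.\ on }E_j,\qquad
 \int_{B\setminus\bigcup E_j}|\nabla f|^2\le\tau^2 .
\]
Choose $\zeta_j\in A_c(\R^d)$ with disjoint supports, $0\le\zeta_j\le1$, and
$\zeta_j=1$ on $E_j$. Let $q$ be a continuous staircase with $q(0)=0$ and
$q(t+\ell)=q(t)+\ell$. It has slope $1/\tau$ on a fraction $\tau$ of each period
and is constant on the rest. Put $q_j(t)=q(t-b_j)+b_j$, with the $b_j$
independent and uniform in $[0,\ell]$, and set
\[
 f_0=f+\sum_j\zeta_j\big(q_j(n_j\cdot f)-n_j\cdot f\big)n_j .
\]
Then $|f_0-f|\le\ell$. Since $\E(q_j'-1)^2\le1/\tau$,
\[
 \limsup_{\ell\to0}\E\|f_0-f\|^2\le C\tau(\|f\|^2+1).
\]
Let $E_j'$ be the part of $E_j$ where $n_j\cdot f$ lies in a plateau of $q_j$.
The expected energy of $f$ on $\bigcup(E_j\setminus E_j')$ is at most
$\tau\|f\|^2$. On $E_j'$ the map $f_0$ takes values in a discrete union
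$\Sigma_j$ of hyperplanes normal to $n_j$. By independence, almost surely
$f_0\notin\Sigma_i$ a.e.\ on $E_j$ whenever $i\ne j$.

We can thus fix $\ell$ and the $b_j$, and discard a further set of small energy,
so that on the remaining set $E$ the map $f_0$ takes values in a disjoint union
$K$ of compact sets $K_j\subset\Sigma_j$. Take $v$ with $v\cdot n_j\ne0$ for all
$j$. The map $(y,t)\mapsto y+tv$ is bi-Lipschitz on $K\times[-t_0,t_0]$ for
small $t_0$. Hence $f_0+\lambda uv$ has the required properties if $\tau$ and
then $\lambda>0$ are small.

\emph{Step 2.} Rename this map $f$. Put $z=u-a(f)$ and
$\beta=\int_{B\cap\{z\ne0\}}|\nabla f|^2$. Take independent random grids of
meshes $\ell$ and $\ell^2$, with $2$-skeleta $\Gamma,\Gamma^*$ and retractions
$\pi,\pi^*$. With $\chi(t)=0\vee t\wedge1$, define
\begin{align*}
 y_1&=f+\chi(|z|/\ell)\,(\pi(f)-f),\\
 y_2&=y_1+\chi\big(4-\dist(y_1,\Gamma)/\ell^2\big)\,(\pi^*(y_1)-y_1),\\
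 \tilde u&=u+\chi(2-|z|/\ell)\,(a(y_2)-u).
\end{align*}
As $\ell\to0$, we have $y_2\to f$ and $\tilde u\to u$ uniformly. Let
$Z_\ell=\{0<|z|\le2\ell\}$; these sets decrease to the empty set. By (B4),
\[
 \E|\nabla y_2|^2\le C\,\E|\nabla y_1|^2
 \le C\big(|\nabla f|^2+1_{Z_\ell}|\nabla z|^2\big).
\]
At a point of $\{z=0\}$ we have $y_1=f$. There $y_2=f$ and $\tilde u=u$, unless
$\dist(f,\Gamma)<4\ell^2$. This last event depends only on the first grid and
has probability $O(\ell)$. On $\{|z|>2\ell\}$ we have $\tilde u=u$. On $Z_\ell$,
$|\nabla\tilde u|$ is at most $|\nabla y_2|+|\nabla u|+|\nabla z|$ times a
constant independent of $\ell$. Consequently
\[
 \limsup_{\ell\to0}\E\|y_2-f\|^2\le C\beta,\qquad
 \lim_{\ell\to0}\E\|\tilde u-u\|^2=0 .
\]
Fix a small $\ell$ and grids for which both errors are small.

Put $w=\tilde u-a(y_2)$. Where $w\ne0$ we have $y_1\in\Gamma$, and so
$\dist(y_2,\Gamma)\le\ell^2$. Where $\dist(y_2,\Gamma)\le2\ell^2$ we have
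$y_2\in\Gamma^*$. Let $v=(1,\dots,1)$. We claim that, for small $\lambda>0$, any
two values $(y,t)$ and $(y',t')$ of $(y_2,w)$ satisfy
\[
 \lambda|t-t'|\le|(y+\lambda tv)-(y'+\lambda t'v)| .
\]
We may assume $t\ne0$. If $|y-y'|\ge\ell^2/\sqrt N$, the claim holds because $w$
is bounded. Otherwise $y,y'\in\Gamma^*$. Each then has at least $N-2$
coordinates at grid values. As $N\ge5$, some coordinate is at a grid value for
both points, and the two values coincide because the points are close. That
coordinate gives the claim.

Thus $w$, $y_2$ and $\tilde u=a(y_2)+w$ are Lipschitz functions of
$g=y_2+\lambda wv$. Taking $\lambda$ small finishes the proof.
\end{proof}

\subsection{Approximation by limits of embeddings}

Call a compact set $Z\subset M$ \emph{negligible} if there are $\zeta_n\in\A$
with $0\le\zeta_n\le1$, $\zeta_n=1$ near $Z$, and $\|\zeta_n\|\to0$. By (B1) the
$\zeta_n$ may be supported in any given neighbourhood of $Z$.

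We use the following case of \v Stan'ko's theorem; see \cite{St},
\cite[Theorem 1.4]{Ed} and \cite[\S3.4]{DV}. \emph{Let $N\ge5$, and let
$K\subset\R^N$ be compact with $\dim K\le1$. Suppose each point of $K$ has
arbitrarily small neighbourhoods $V$ with $V\setminus K$ simply connected. Then
$K$ can be moved off any closed polyhedron of dimension at most $N-2$ by
homeomorphisms of $\R^N$ arbitrarily close to the identity.}

\begin{lemma}\label{gp}
Let $\mathcal S$ be a countable family of images, under homeomorphisms of
$\R^N$, of closed polyhedra of dimension at most $N-2$. Every standard embedding
is a uniform limit of standard embeddings $h$ such that $h^{-1}(S)$ is
negligible for all $S\in\mathcal S$.
\end{lemma}

\begin{proof}
By (B3), there is a sequence $w_i\in\A^2$, dense in $C(M,\R^2)$, whose zero sets
are negligible. Choose $\zeta_{in}\in\A$ with $0\le\zeta_{in}\le1$ and
$\|\zeta_{in}\|<2^{-i-n}$, equal to $1$ on an open set $O_{in}\supset
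w_i^{-1}(0)$. Let $K_n=M\setminus\bigcup_iO_{in}$. A compact set that misses
every $K_n$ is negligible: for each $n$, truncate at $1$ a finite sum of the
$\zeta_{in}$.

Every continuous map $K_n\to\R^2$ is a uniform limit of maps omitting $0$. So
$\dim K_n\le1$ by \cite[Theorem VI.2]{HW}. In particular $K_n$ separates no
connected open subset of the unit sphere $S^{N-1}\supset M$
\cite[Chapter IV]{HW}. Consider a polar neighbourhood $V=W\times(-\delta,\delta)$,
where $W$ is a small ball of $S^{N-1}$. Then $V\setminus K_n$ is the union of
\[
 \big(W\times(0,\delta)\big)\cup\big((W\setminus K_n)\times(-\delta,\delta)\big)
\]
and its mirror image. These two open sets are contractible and have connected
intersection. So $V\setminus K_n$ is simply connected.

The hypotheses of \v Stan'ko's theorem are invariant under homeomorphisms of
$\R^N$. Hence each set $\{H:H(K_n)\cap S=\emptyset\}$ is open and dense in the
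Polish group of these homeomorphisms, with the compact-open topology. Baire's
theorem gives the lemma.
\end{proof}

A direction is \emph{irrational} if its coordinates are nonzero and have
pairwise irrational ratios. Fix an orthonormal basis $e_1,\dots,e_N$ of
irrational directions.

\begin{lemma}\label{near}
Let $g\in\A^N$, and let $h$ be a standard embedding with $|g-h|_\infty\le r$.
For each $\varepsilon>0$ there is $f\in X$ with $|f-g|_\infty\le Cr$ and
$\|f-g\|<\varepsilon$.
\end{lemma}

\begin{proof}
It suffices to prove the following assertion.

\smallskip
$(*)$ \emph{Let $h$ be standard, let $e$ be an irrational unit vector, and let
$z\in C(M)$ with $|z|\le r$. For $\eta,\varepsilon>0$ there are a standard
embedding $h'$ and $n\in\A$ with $|n|\le2r$, $\|n\|<2\varepsilon$ and
$|h'-h-(z+n)e|\le C\eta$.}
\smallskip

Indeed, apply $(*)$ successively to the components $(g-h)\cdot e_i$. We get a
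standard $h'$ and $g'\in\A^N$ with $|g'-h'|\le r/2$ and $|g'-g|\le Cr$, and with
$\|g'-g\|$ as small as we wish. Repeat this on balls increasing to $\R^d$, with
summable errors. The maps obtained converge in $\A^N$ to the required $f$.

To prove $(*)$, write $z=\varphi\circ h$ with $\varphi\in C_c(\R^N)$ and
$|\varphi|\le r$. Take a grid of mesh less than $\eta$ on whose cubes $\varphi$
oscillates by less than $\eta$, and take $k=1$. Let $Q$ be a finite union of
cubes containing $h(M)$ in its interior. Two points of $\Gamma$ have at least
two coordinates in which both take grid values. Since $e$ is irrational, no line
parallel to $e$ meets $\Gamma$ twice. So there is a continuous $\tilde\varphi$,
constant along $e$, with $|\tilde\varphi|\le r$ and $\tilde\varphi=\varphi$ on
$\Gamma\cap Q$. Put $S=(\Gamma\cap Q)+\R e$.

By Lemma~\ref{gp}, after a change of $h$ by less than $\eta$ we may assume that
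$h^{-1}(D)$ is negligible, and so is $(\kappa_\sigma h)^{-1}(S)$ for every
$\sigma$ with rational nodes. We keep $h(M)\subset Q$ and $|\varphi\circ
h-z|<\eta$.

Put $t=\rho\circ h$ and fix an integer $m>r/\eta$. Take $w\in\A$ with $|w|\le r$
and $|w-\varphi\circ h|<\eta$. Since $\{t=0\}$ is negligible, we can choose
successively rationals $1>t_{m+1}>\dots>t_1>0$ and $\alpha_j\in\A$ with values
in $[0,1]$ such that, for $1\le j\le m$,
\[
 \alpha_j=1\text{ on }\{t\ge t_{j+1}\},\qquad
 \alpha_j=0\text{ on }\{t\le t_j\},\qquad\|(1-\alpha_j)w\|<\varepsilon .
\]

Next we choose rationals $0<s_1<\dots<s_{m+1}<1$. Once $s_1,\dots,s_j$ are
chosen, let $\sigma_j$ have the interior nodes $(t_1,s_1),\dots,(t_j,s_j)$, and
put $h_j=\kappa_{\sigma_j}h$. Take $s_1$ so that $|\tilde\varphi-\varphi|<\eta$
on $Q\cap\{\rho\ge s_1\}$, and put $\chi_0=1$. For $j=1,\dots,m$ choose in turn:
\begin{enumerate}
\item $w_j\in\A$ with $|w_j|\le r$ and $|w_j-\tilde\varphi\circ h_j|<\eta$;
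\item $\zeta_j\in\A$, equal to $1$ near $h_j^{-1}(S)$, with
$0\le\zeta_j\le\chi_{j-1}\circ h_j$ and $\|(1-\alpha_j)\zeta_jw_j\|<\varepsilon$;
\item a continuous function $\chi_j$ of $\dist(\cdot,S)$ with values in $[0,1]$,
equal to $1$ near $S$, such that $\chi_j\circ h_j\le\zeta_j$;
\item $s_{j+1}$ so close to $1$ that $\chi_j=1$ on $Q\cap\{\rho\ge s_{j+1}\}$.
\end{enumerate}
Write $h^*=h_{m+1}$, and define
\[
 \beta=\frac{\tilde\varphi}m\sum_{j=1}^m\chi_j,\qquad h'=h^*+\beta(h^*)e,\qquad
 n=\frac1m\sum_{j=1}^m(1-\alpha_j)(\zeta_jw_j-w).
\]
As $\beta$ is constant along $e$, the shear $y\mapsto y+\beta(y)e$ is a
homeomorphism. So $h'$ is standard. Also $|n|\le2r$, $\|n\|<2\varepsilon$ and
$|h^*-h|<\eta$.

It remains to compare $\beta(h^*)$ with $w+n$. Their difference is the average
over $j$ of
\[
 d_j=(\tilde\varphi\chi_j)(h^*)-\alpha_jw-(1-\alpha_j)\zeta_jw_j .
\]
Fix a point of $M$. If $t\ge t_{j+1}$, then $\alpha_j=\chi_j(h^*)=1$, and
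$|d_j|\le3\eta$. At most one index has $t_j<t<t_{j+1}$, and for it
$|d_j|\le2r$. If $t\le t_j$, then $\alpha_j=0$ and $h^*=h_j$, so
\[
 |d_j|\le\eta+r(\chi_{j-1}-\chi_j)(h^*).
\]
These last bounds telescope. Hence $|\beta(h^*)-w-n|\le3\eta+3r/m\le6\eta$,
which proves $(*)$.
\end{proof}

\subsection{Separating points}

The next lemma changes a map by a prescribed amount, using only a homeomorphism
of the target and a perturbation of small energy.

\begin{lemma}\label{shear}
Let $g\in\B^N$ and $z\in\B$ with $|z|\le r$. Let $e$ be a unit vector,
$0<\eta<r$ and $\varepsilon>0$. There are $g'\in\B^N$ and a homeomorphism $T$ of
$\R^N$, with $T$ and $T^{-1}$ elementary, such that
\[
 \|g'-g\|<\varepsilon,\qquad|T-\mathrm{id}|\le Cr,\qquad
 |T(g')-g-ze|_\infty\le C\eta .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{gen} we may assume that $|z-\varphi(g)|\le\eta$, where $\varphi\in
C_c^\infty(\R^N)$ and $|\varphi|\le2r$. Take $k=2$ and a grid of mesh less than
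$\eta$ on whose cubes $\varphi$ oscillates by less than $\eta$. By (B4) we may
assume that $\rho(g)>0$ a.e.\ and $\gamma=\pi(g)\in\B^N$. Let $Q$ be a finite
union of cubes containing the range of $g$. The map
\[
 g_0=g+\frac{(\tau-\rho(g))^+}{1-\rho(g)}(\gamma-g)
\]
satisfies $\pi(g_0)=\gamma$ and $\rho(g_0)\ge\tau$. By dominated convergence
$\|g_0-g\|\to0$ as $\tau\to0$. Fix a small $\tau$.

We may change $e$ slightly, so assume that it is irrational. Let $p$ be the
orthogonal projection onto $e^\perp$. Let $Y$ be the set of points of
$\Gamma\cap Q$ that have the same projection as another point of $\Gamma\cap Q$.
Normalize the grid values to be the integers, and write $e=(e^1,\dots,e^N)$.
Suppose $y,y+te\in\Gamma$ with $t\ne0$. At most one coordinate can be an integer
for both points. So $Y$ is empty if $N\ge6$. If $N=5$, there are distinct
indices $i,i',j$ and an integer $l\ne0$ such that
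\[
 (y_i,y_{i'})\in\mathbb Z^2-l\,(e^i/e^j,\ e^{i'}/e^j),
\]
and the other three coordinates of $y$ are integers. Thus $Y$ is finite. For
a.e.\ $e$, all these countably many pairs are good values in (B3) for
$(\gamma_i,\gamma_{i'})$. We choose such an $e$. Then every neighbourhood of $Y$
supports smooth functions $\chi$, with $0\le\chi\le1$ and $\chi=1$ near $Y$, for
which $\|\chi(\gamma)\|$ is arbitrarily small. (If $Y$ is empty, take $\chi=0$.)

Fix such a $\chi$ for which $g_1=g_0+\chi(\gamma)(\gamma-g_0)$ is close to $g_0$
in $\|\cdot\|$. Choose open sets $Y\subset O'\Subset O$ with $\chi=1$ on $O$. If
$\sigma(\tau)=1-\delta$, then $g_2=\kappa_\sigma(g_1)$ satisfies
$\pi(g_2)=\gamma$ and takes values in the compact set
\[
 K_\delta=\{y\in Q:\ \rho(y)\ge1-\delta,\text{ and }\rho(y)=1
 \text{ if }\pi(y)\in O\}.
\]
For small $\delta$, any distinct $y,y'\in K_\delta$ with $p(y)=p(y')$ satisfy
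\begin{equation}\label{alt}
 y,y'\in Y,\qquad\text{or}\qquad\pi(y),\pi(y')\notin O'\ \text{ and }\
 |\varphi(\pi(y))-\varphi(\pi(y'))|<\eta .
\end{equation}
Indeed, if $\pi(y),\pi(y')\in O$, then both points lie in $\Gamma$, hence in
$Y$. Suppose instead that $\pi(y)\notin O$. As $\delta\to0$, every limit of such
pairs consists of a point of $(\Gamma\cap Q)\setminus Y$ and a point of
$\Gamma\cap Q$ with the same projection. These two points coincide, which gives
the second alternative.

Fix $\delta$ and $\sigma$. Let $\chi'$ be a second cutoff of the above kind,
supported in $O'$. By \eqref{alt}, the continuous function
$b=((1-\chi')\varphi)\circ\pi$ oscillates by less than $\eta$ on each fibre of
$p|_{K_\delta}$. A partition of unity gives a smooth $\beta$ on $e^\perp$ with
$|\beta|\le2r$ and $|\beta\circ p-b|\le2\eta$ on $K_\delta$. Put
\[
 g'=\kappa_\sigma^{-1}\big(g_2+\chi'(\gamma)\varphi(\gamma)e\big),\qquad
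 T(y)=\kappa_\sigma(y)+\beta\big(p(\kappa_\sigma(y))\big)e .
\]
Then $T(g')$ is within $2\eta$ of $g_2+\varphi(\gamma)e$, and so within $C\eta$
of $g+ze$. Since $\sigma$ was fixed before $\chi'$, (B1) allows us to make
$\|g'-g_1\|$ as small as we wish.
\end{proof}

\begin{theorem}\label{upper}
If $N\ge\max(d+1,5)$, then $\F=\F^{(s)}$ for a scale map $s:\R^d\to\R^N$.
\end{theorem}

\begin{proof}
For $u\in A_c(\R^d)$, a ball $B$ and $\delta>0$, set
\begin{align*}
 U(u,B,\delta)&=\{f\in X:\|\varphi(f)-u\|_{H^1(B)}<\delta\text{ for some }
 \varphi\in C^\infty(\R^N)\},\\
 V(\delta)&=\{f\in X:f(x)\ne f(x')\text{ whenever }x,x'\in M,\
 |x-x'|\ge\delta\}.
\end{align*}
These sets are open in $X$. To prove that they are dense, fix $f\in X$, a small
$r>0$, and a large ball defining $\|\cdot\|$. Choose a standard $h$ with
$|f-h|_\infty<r$.

Lemma~\ref{gen} gives $g$ close to $f$ in both norms, with $\varphi(g)$ close to
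$u$. By (B2) and Lemma~\ref{near}, $g$ is a limit in $\|\cdot\|$ of elements of
$X$ lying within $Cr$ of $f$. By (B1) these eventually belong to
$U(u,B,\delta)$. So this set is dense.

For $V(\delta)$, let $0<\eta<r$ and take $w\in\A^N$ within $\eta$ of $h$. Apply
Lemma~\ref{shear} successively with $e=e_i$ and $z=(w-f)\cdot e_i$. Start from
$v_0=f$, and put $v_i=T_i(v_{i-1}')$, where $v_{i-1}'$ is the perturbation of
$v_{i-1}$ given by the lemma. At each stage the earlier homeomorphisms are
already fixed. So by (B1) we can make $\|T^{-1}(v_N)-f\|$ arbitrarily small,
where $T=T_N\cdots T_1$. Moreover $|T-\mathrm{id}|\le Cr$ and
$|v_N-h|_\infty\le C\eta$.

By (B2) and Lemma~\ref{near}, there is $v\in X$ with $|v-h|_\infty\le C\eta$ and
$\|v-v_N\|$ arbitrarily small. As $h$ is injective, $v\in V(\delta)$ provided
$\eta$ was chosen small in terms of $h$ and $\delta$. Then $T^{-1}(v)$ also lies
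in $V(\delta)$. It is within $Cr$ of $f$, and by (B1) it is as close to $f$ in
$\|\cdot\|$ as we wish. So $V(\delta)$ is dense.

Take a countable set of $u\in A_c(\R^d)$ that is dense in $\F$. By Baire's
theorem, some $f\in X$ is injective on $M$ and lies in $U(u,B,\delta)$ for all
these $u$ and all $B,\delta$. Put
\[
 s=\frac{f-f(\infty)}{|f-f(\infty)|^2}.
\]
This is a scale map in $A^N$, so $\F^{(s)}\subset\F$. Also $f$ is a smooth
function of $s$. For each chosen $u$, take $\psi\in C_c^\infty(\R^N)$ with
$\psi(s)=1$ on the support of $u$, and a ball $B$ containing the support of
$\psi(s)$. There are smooth $\varphi_n$ with $\varphi_n(f)\to u$ in $H^1(B)$,
and by smooth truncation we may take them uniformly bounded. The functions
$\psi(s)\varphi_n(f)\in\F^{(s)}$ then converge to $u$ in $H^1(\R^d)$. Hence
$\F=\F^{(s)}$.
\end{proof}

No scale map exists when $N<d$. So Theorems~\ref{lower}, \ref{plane} and
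\ref{upper}, together with the known case $d=1$, prove Theorem~\ref{main}.

\section{Traces and their regular Dirichlet subspaces}\label{S5}

Let $F\subset\R^d$ be closed and nonempty, and let $G=F^c$. Let $\mu$ be a Radon
measure that charges no Brownian polar set and has $F$ as support and
quasi-support. Denote by $(\check{\mathcal E},\check\F)$ the trace of Brownian
motion on $L^2(F,\mu)$, and by $U$ and $V$ its jumping and killing measures.

\begin{theorem}\label{trace}
Taking traces is a bijection from the regular Dirichlet subspaces of Brownian
motion that contain $H^1_0(G)$ onto the regular Dirichlet subspaces of
$(\check{\mathcal E},\check\F)$. In particular, each of the latter has a core
$\{\varphi\circ s|_F:\varphi\in C_c^\infty(\R^N)\}$ for a scale map $s$ with
$N=N(d)$. For $u$ in this core,
\begin{equation}\label{BD}
 \check{\mathcal E}(u,u)=\frac12\int_F|\nabla u|^2dx
 +\frac12\iint(u(x)-u(y))^2U(dx\,dy)+\int u^2dV .
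\end{equation}
The subspace has no strongly local part if and only if $\nabla s=0$ a.e.\ on $F$.
\end{theorem}

\begin{proof}
The first step follows \cite{LY}. Let $\F\supset H^1_0(G)$ be a regular
Dirichlet subspace. Its capacity dominates Brownian capacity, so $\mu$ is smooth
for $\F$. The elements of the extended space $H^1_{\mathrm e}$ that vanish
$\mu$-a.e.\ form the extended space $H^1_{0,\mathrm e}(G)$ of $H^1_0(G)$. This
space lies in $\F_{\mathrm e}$, and its members vanish on $F$ quasi-everywhere
for $\F$ as well. Hence $F$ is a quasi-support of $\mu$ for both forms, and
their harmonic projections $H_F$ agree on $\F_{\mathrm e}$.

It follows that the trace of $\F$ is a restriction of $\check{\mathcal E}$. By
\cite[Theorem 6.2.1]{FOT} it is regular, and any special standard core of $\F$
restricts to a core of the trace. The trace determines $\F$: a function $u\in
H^1$ belongs to $\F$ exactly when it agrees $\mu$-a.e.\ with an element of
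$\F_{\mathrm e}$.

For surjectivity, we first show that each $\phi\in\check\F\cap C_c(F)$ extends
to an element of $H^1\cap C_c$. After truncation and a cutoff, $\phi=u$ q.e.\ on
$F$ for some $u\in H^1$. Take $\psi,u_n\in C_c^\infty$ with
$|\psi-\phi|\le\kappa$ on $F$ and $u_n\to u$ in $H^1$. Then
$\psi+[u_n-\psi]_\kappa$ converges to an element of $u+H^1_0(G)$. Correcting by
elements of $C_c^\infty(G)$, we obtain $w_k\in H^1\cap C_c$ with
$\|w_k-u\|_{H^1}\le2^{-k}$ and $|w_k-\phi|\le2^{-k}$ on $F$. The series
$w_1+\sum_k[w_{k+1}-w_k]_{2^{1-k}}$ converges uniformly and in $H^1$, and its
sum is $\phi$ on $F$. Multiplying by a cutoff gives the extension.

Now let $\mathcal D$ be a regular Dirichlet subspace of the trace, and put
\[
 \mathcal C=\{u\in H^1\cap C_c:u|_F\in\mathcal D\}.
\]
This algebra is stable under normal contractions, contains $C_c^\infty(G)$, and
restricts onto $\mathcal D\cap C_c(F)$. So it separates points and vanishes
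nowhere. It is therefore a special standard core of a regular Dirichlet
subspace, whose trace is $\mathcal D$. Theorem~\ref{main} supplies $s$.

Finally, the strongly local part of the Brownian trace is
$\frac12\int_F|\nabla H_Fu|^2dx$; see \cite{CFY} and \cite[\S5.6]{CF}. Since
$\nabla H_Fu=\nabla u$ a.e.\ on $F$, we get \eqref{BD}. The last assertion
follows from the chain rule.
\end{proof}

For $d=1$ and $ds=1_G\,dx$, this recovers the inclusion and the loss of the
local part in \cite[Theorem 2.1]{LY}, where $U$ is also computed. We end with the
case omitted from the characterization in \cite{QYZ}.

\begin{corollary}
Every regular Dirichlet subspace of the one-dimensional Cauchy process has a
core $C_c^\infty(\R)\circ s$, where $s$ is an increasing homeomorphism of $\R$.
\end{corollary}

\begin{proof}
Up to a constant factor, the Cauchy form is the trace of planar Brownian motion
on the horizontal axis. The algebra $\mathcal C$ above is invariant under
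reflection in this axis. In the proof of Theorem~\ref{plane}, for each edge on
the axis, use a chart on a disc centred on the axis with boundary values given
by a translation and dilation. By uniqueness this chart commutes with the
reflection, so it maps the edge onto a line segment. These edges then need only
be subdivided, not replaced. The resulting scale map takes the axis increasingly
onto itself, and Theorem~\ref{trace} gives the core.
\end{proof}

\end{document}
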